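\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\title[A short proof for the Thurston boundary]{A short proof of the Thurston boundary theorem for infinite-dimensional Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C_{\mathrm{bd}}}
\newcommand{\PCC}{\mathcal{PC}_{\mathrm{bd}}}
\newcommand{\ML}{\mathcal{ML}_{\mathrm{bd}}}
\newcommand{\PML}{\mathcal{PML}_{\mathrm{bd}}}
\newcommand{\LL}{\mathbf L}
\newcommand{\PL}{\mathbf{PL}}
\newcommand{\HHH}{\mathbf H}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{int}
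\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}


\begin{document}
\maketitle

\begin{abstract}
Bonahon and \v Sari\'c embedded the Teichm\"uller space of an arbitrary hyperbolic Riemann surface in a space of geodesic currents, and showed that its projective boundary consists of the projective bounded measured geodesic laminations. We give a short proof of this theorem, including the convergence of earthquake paths for the uniform weak* topology. The main step is a pair of inequalities between the measure of an earthquake and the Liouville current that it produces, valid for all pairs of nested boxes of geodesics, with error terms independent of the lamination.
\end{abstract}

Thurston \cite{Th2} compactified the Teichm\"uller space of a closed surface by projective measured laminations, and Bonahon \cite{Bo} recovered this compactification from the Liouville currents of hyperbolic metrics. The second point of view makes sense for every Riemann surface $X_0$ covered by the disk. It was carried out in this generality by \v Sari\'c \cite{Sa1, Sa4} and by Bonahon and \v Sari\'c \cite{BS}. The purpose of this article is to give a simpler proof of the three theorems stated in the introduction of \cite{BS}.

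Each point $[f]$ of the Teichm\"uller space $\T(X_0)$ determines a Liouville current $\LL([f])=L_f$, which is a measure on the space of geodesics of the disk. Let $\CC(X_0)$ be the space of bounded geodesic currents, with the uniform weak* topology. The definitions are recalled in \S\S\ref{sect:Teich}--\ref{sect:Currents}.

\begin{thm}
\label{thm:Embedding}
The map $\LL$ is a homeomorphism from $\T(X_0)$ onto a closed subset of $\CC(X_0)$. It is proper, in the sense that bounded sets have bounded preimages.
\end{thm}

The \emph{asymptotic cone} of $\LL$ is the set of all limits in $\CC(X_0)$ of sequences $r_nL_{f_n}$, with $r_n>0$ tending to $0$. Let $\ML(X_0)\subset \CC(X_0)$ be the set of bounded measured geodesic laminations. Removing $0$ from these two spaces and dividing by the action of $\R^+$ gives $\PML(X_0)\subset\PCC(X_0)$. The main result is the following.

\begin{thm}
\label{thm:Boundary}
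The asymptotic cone of $\LL$ is $\ML(X_0)$. The induced map $\PL\colon \T(X_0)\to\PCC(X_0)$ is a homeomorphism onto its image, and the closure of this image is the disjoint union of $\PL(\T(X_0))$ and $\PML(X_0)$.
\end{thm}

The difficulty is to show that every $\alpha\in\ML(X_0)$ is reached. This is done by following the path of left earthquakes $E^{t\alpha}$.

\begin{thm}
\label{thm:Limit}
If $\alpha\in\ML(X_0)$ and $[f]\in\T(X_0)$, then $\frac1t\LL(E^{t\alpha}[f])$ converges to $\alpha$ in $\CC(X_0)$ as $t\to+\infty$.
\end{thm}

We deduce this from an estimate that involves no limit. Consider eight distinct points $a'$, $a$, $b$, $b'$, $c'$, $c$, $d$, $d'$, in counterclockwise order on the circle, and the boxes of geodesics
\begin{equation}
\label{eqn:Boxes}
\begin{aligned}
P&=[a,b]\times[c,d], &\qquad Q&=[a',b']\times[c',d'],\\
R&=[a,c']\times[c,a'], & S&=[b',d]\times[d',b].
\end{aligned}
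\end{equation}
Thus $P$ is an arbitrary box contained in the interior of an arbitrary box $Q$.

\begin{thm}
\label{thm:Inequalities}
For every $\alpha\in\ML(X_0)$ and $[f]\in\T(X_0)$,
\begin{align}
L_{E^\alpha f}(P)&\leq \alpha(Q)+L_f(R),\label{eqn:Upper}\\
\alpha(P)&\leq L_{E^\alpha f}(Q)+L_f(S).\label{eqn:Lower}
\end{align}
\end{thm}

The error terms do not involve $\alpha$, and they remain bounded when the eight points are moved by a M\"obius map. The uniformity required in Theorem~\ref{thm:Limit} is therefore built in. The statement is an analogue for cross-ratios of the classical bound on the length of a closed geodesic after an earthquake \cite{Ke}. See \cite{GHL, Hu} for comparisons, up to multiplicative constants, between the norm of an earthquake measure and cross-ratio distortion.

The closest earlier arguments are those of \cite[\S6]{Sa4} and \cite[\S\S5.3--5.4]{BS}. Estimates of the same shape as (\ref{eqn:Upper}) and (\ref{eqn:Lower}) occur there under case hypotheses, with similar auxiliary boxes. Those proofs cut the lamination into as many as six pieces, slide the endpoints of leaves by means of a monotonicity lemma, and distinguish several cases according to which boxes carry mass. What is new here is a direct proof of each inequality, which only separates the leaves in one box from all the others. For (\ref{eqn:Upper}), the leaves outside $Q$ cannot separate the two arcs complementary to the sides of $Q$, and this traps the corners of $P$. For (\ref{eqn:Lower}), there is a single affine coordinate in which every leaf of $P$ acts as a contraction. The latter argument is a relative of Thurston's observation \cite{Th1} that translation lengths along disjoint, coherently oriented axes are superadditive. No sliding of leaves, case distinction or genericity condition on boxes is needed.

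The remaining ideas are borrowed. The fact that an earthquake pushes boundary points in one direction is used in \cite{Sa4, BS}, the device of renormalizing by M\"obius maps and extracting limits comes from \cite{Sa3, Sa4, BS}, and \S\ref{sect:Boundary} follows the argument of \cite{Bo} as adapted in \cite{BS}. We also shorten the proof of Theorem~\ref{thm:Embedding}, by treating the continuity of $\LL$ and of its inverse together. Apart from basic measure theory, we assume only the classical properties (Q1) and (Q2) of quasisymmetric maps stated in \S\ref{sect:Teich}, and the construction (E) of earthquakes stated in \S\ref{subsect:Construction}.

\section{The Teichm\"uller space and the circle at infinity}
\label{sect:Teich}

Let $\HHH$ be the group of biholomorphic maps of the unit disk $\D$, acting on $S^1=\partial\D$, and write $X_0=\D/\Gamma$ with $\Gamma\subset\HHH$. The arc of $S^1$ running counterclockwise from $a$ to $b$ is denoted by $[a,b]$. A \emph{coordinate} is an orientation-preserving M\"obius identification of $S^1$ with $\R\cup\{\infty\}$. All homeomorphisms of $S^1$ will preserve the orientation.

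The oriented geodesics of $\D$ form the space $G=\{(x,y)\in S^1\times S^1;\ x\neq y\}$. A \emph{box} is a subset $B=[a,b]\times[c,d]$, where $a$, $b$, $c$, $d$ are distinct and in counterclockwise order. Its \emph{orthogonal box} is $B^\perp=[b,c]\times[d,a]$. The \emph{Liouville measure} $L=|dx|\,|dy|/|x-y|^2$ on $G$ is $\HHH$--invariant and, in any coordinate,
\begin{equation}
\label{eqn:CrossRatio}
L(B)=\log\frac{(c-a)(d-b)}{(d-a)(c-b)}.
\end{equation}
For a homeomorphism $f$ of $S^1$, define the measure $L_f$ by $L_f(A)=L(f(A))$. It has full support and is invariant under the flip $(x,y)\mapsto(y,x)$. By (\ref{eqn:CrossRatio}),
\begin{equation}
\label{eqn:Orthogonal}
\E^{-L_f(B)}+\E^{-L_f(B^\perp)}=1.
\end{equation}

Let $B_0=[1,\I]\times[-1,-\I]$, so that $L(B_0)=\log2$, and set
$$
M(f)=\sup_{\phi\in\HHH}L_f(\phi(B_0))/\log2.
$$
This number is at least $1$ by (\ref{eqn:Orthogonal}), and does not change when $f$ is composed on either side with an element of $\HHH$. The map $f$ is \emph{quasisymmetric} if $M(f)<\infty$, and \emph{normalized} if it fixes $1$, $\I$ and $-1$. We write $\widehat f$ for the unique normalized map in $\HHH\circ f$. The following facts are classical \cite{BA, LV, DE, EM, GL}.

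\begin{itemize}
\item[(Q1)] Quasisymmetric maps form a group. For each $M\geq 1$, the set $\K_M$ of normalized homeomorphisms with $M(f)\leq M$ is compact for the topology of uniform convergence, and $\K_1=\{\id\}$.
\item[(Q2)] Taking boundary values identifies $\T(X_0)$ with the set of classes $[f]=\HHH\circ f$ of quasisymmetric maps such that $f\Gamma f^{-1}\subset\HHH$. For the Teichm\"uller metric, a subset is bounded if and only if $M(f)$ is bounded on it, and $[f_n]\to[f]$ if and only if $M(f_n\circ f^{-1})\to1$.
\end{itemize}

\section{Geodesic currents and their two topologies}
\label{sect:Currents}

A \emph{test function} is a continuous function $\xi\colon G\to\R$ with compact support, and \emph{weak* convergence} of Radon measures on $G$ means convergence of the integrals of all test functions. A sequence of measures that is bounded on each compact set has a weak* convergent subsequence. If $\mu_n\to\mu$ weak*, then
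\begin{equation}
\label{eqn:Portmanteau}
\mu(\Int B)\leq\liminf\mu_n(B)\leq\limsup\mu_n(B)\leq\mu(B)
\end{equation}
for every box $B$.

For $\phi\in\HHH$, set $\phi^*\mu(A)=\mu(\phi(A))$. A \emph{bounded geodesic current} is a $\Gamma$--invariant Radon measure $\mu$ on $G$ such that
$$
\|\mu\|_\xi=\sup_{\phi\in\HHH}\Bigl|\int\xi\,d(\phi^*\mu)\Bigr|
$$
is finite for each test function $\xi$. Equivalently, $\sup_\phi\mu(\phi(B))<\infty$ for each box $B$. These seminorms define the bounded subsets and the \emph{uniform weak* topology} of $\CC(X_0)$; compare \cite{MS}.

\begin{lem}
\label{lem:Sequences}
The space $\CC(X_0)$ is metrizable. A sequence $\mu_n$ converges to $\mu$ in $\CC(X_0)$ if and only if $\phi_n^*\mu_n-\phi_n^*\mu\to0$ weak* for every sequence $\phi_n\in\HHH$.
\end{lem}

\begin{proof}
The second statement rephrases the definition. For the first we argue as in \cite{BS}. Exhausting $G$ by compact sets, we find a countable family $\mathcal F$ of test functions with the following property: for each test function $\xi$ there is a nonnegative $\eta\in\mathcal F$ such that, for every $\epsilon>0$, some $\xi'\in\mathcal F$ satisfies $|\xi-\xi'|\leq\epsilon\eta$. Then
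$$
\|\nu-\mu\|_\xi\leq\|\nu-\mu\|_{\xi'}+\epsilon\|\nu-\mu\|_\eta+2\epsilon\|\mu\|_\eta,
$$
so that the countably many seminorms given by $\mathcal F$ define the topology.
\end{proof}

\section{The embedding theorem}

Everything in this section comes from the compactness of $\K_M$.

\begin{lem}
\label{lem:Compact}
On $\K_M$, the map $f\mapsto L_f$ is injective and weak* continuous. For sequences $g_n$, $k_n\in\K_M$, the difference $L_{g_n}-L_{k_n}$ tends to $0$ weak* if and only if $g_n\circ k_n^{-1}$ tends to $\id$ uniformly.
\end{lem}

\begin{proof}
By (\ref{eqn:CrossRatio}), $L_f$ determines the cross-ratio of $1$, $\I$, $-1$, $f(x)$ for every $x$, and hence determines $f$. Continuity follows from the formula $\int\xi\,dL_f=\int\xi\circ f^{-1}\,dL$. For the last statement, it suffices to consider subsequences along which $g_n\to g$ and $k_n\to k$ in $\K_M$. Both conditions then say that $g=k$.
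\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:Embedding}}]
The measure $L_f$ depends only on $[f]\in\T(X_0)$, determines $[f]$ by Lemma~\ref{lem:Compact}, and is $\Gamma$--invariant. It is bounded because the measures $\phi^*L_f=L_{\widehat{f\circ\phi}}$ all lie in the weak* compact image of $\K_{M(f)}$. Conversely, a nonnegative test function $\xi_0$ that is at least $1$ on $B_0$ gives
\begin{equation}
\label{eqn:Proper}
M(f)\log2\leq\|L_f\|_{\xi_0}.
\end{equation}
By (Q2), it follows that $\LL$ is proper.

Suppose that $L_{f_n}\to\mu$ in $\CC(X_0)$. By (\ref{eqn:Proper}) and (Q1), a subsequence of the $\widehat f_n$ converges uniformly to a quasisymmetric map $f$, and $L_f=\mu$ by Lemma~\ref{lem:Compact}. For $\gamma\in\Gamma$ we have $L_{f\circ\gamma}=L_f$, so that $f\circ\gamma\in\HHH\circ f$ by the same lemma. Thus $[f]\in\T(X_0)$, and the image of $\LL$ is closed.

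It remains to show that $L_{f_n}\to L_f$ in $\CC(X_0)$ if and only if $[f_n]\to[f]$. Either condition bounds $M(f_n)$, so we can assume such a bound. Set $u_n=f_n\circ f^{-1}$. To each $\phi\in\HHH$, associate the element $\psi\in\HHH$ that agrees with $f\circ\phi$ at $1$, $\I$, $-1$. This is a bijection of $\HHH$, and
$$
\widehat{f_n\circ\phi}\circ\bigl(\widehat{f\circ\phi}\bigr)^{-1}=\widehat{u_n\circ\psi}.
$$
By Lemmas~\ref{lem:Sequences} and \ref{lem:Compact}, the convergence $L_{f_n}\to L_f$ is therefore equivalent to the property that $\widehat{u_n\circ\psi_n}\to\id$ for every sequence $\psi_n\in\HHH$. This property implies that $L_{u_n}(\psi_n(B_0))\to\log2$ for every such sequence, namely that $M(u_n)\to1$. Conversely, if $M(u_n)\to1$, the only possible accumulation point of $\widehat{u_n\circ\psi_n}$ is the identity, and the property holds by (Q1). We conclude by (Q2).
\end{proof}

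\section{The boundary of the Teichm\"uller space}
\label{sect:Boundary}

An element of $\CC(X_0)$ is a \emph{bounded measured geodesic lamination} if it is invariant under the flip and if no two geodesics of its support cross. These geodesics, considered without orientation, are its \emph{leaves}. We say that a leaf \emph{lies in} a box if one of its two orientations does.

\begin{lem}
\label{lem:Scaling}
Suppose that $r_nL_{f_n}\to\mu$ in $\CC(X_0)$, with $r_n>0$. Then the sequence $r_n$ is bounded. If $r_n\to r>0$, then $\mu\in r\LL(\T(X_0))$. If $r_n\to0$, then $\mu\in\ML(X_0)$.
\end{lem}

\begin{proof}
By (\ref{eqn:Orthogonal}), one of the two numbers $L_{f_n}(B)$, $L_{f_n}(B^\perp)$ is at least $\log2$ and the other is at most $\log2$. The first fact and (\ref{eqn:Portmanteau}) bound $r_n$. The case where $r_n\to r>0$ follows from the property that the image of $\LL$ is closed. If $r_n\to0$, the second fact and (\ref{eqn:Portmanteau}) show that $\mu(\Int B)=0$ or $\mu(\Int B^\perp)=0$ for every box $B$. Since $\mu$ is flip-invariant, two crossing geodesics in its support would provide a box for which both masses are positive.
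\end{proof}

We can now reduce Theorem~\ref{thm:Boundary} to Theorem~\ref{thm:Limit}, which is proved in the next section.

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:Boundary}}]
The asymptotic cone is contained in $\ML(X_0)$ by Lemma~\ref{lem:Scaling}, and contains it by Theorem~\ref{thm:Limit}.

The projection $\CC(X_0)-\{0\}\to\PCC(X_0)$ is open and its domain is metrizable. We can therefore argue with sequences in $\PCC(X_0)$, and $\PL([f_n])$ converges to the class of $\mu$ exactly when $r_nL_{f_n}\to\mu$ for some $r_n>0$. Lemma~\ref{lem:Scaling} and Theorem~\ref{thm:Limit} then show that the closure of $\PL(\T(X_0))$ is $\PL(\T(X_0))\cup\PML(X_0)$. The union is disjoint because Liouville currents have full support.

Finally, suppose that $r_nL_{f_n}\to L_f$, and let $r$ be an accumulation point of the bounded sequence $r_n$. Since $L_f$ is not a lamination, $r>0$ and $L_f/r$ is a Liouville current. Applying (\ref{eqn:Orthogonal}) to both $L_f$ and $L_f/r$ gives $r=1$. Hence $r_n\to1$, and $[f_n]\to[f]$ by Theorem~\ref{thm:Embedding}. This shows that the continuous map $\PL$ is injective and has a continuous inverse on its image.
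\end{proof}

\section{Earthquakes}

\subsection{The construction of earthquakes}
\label{subsect:Construction}

For an open arc $U=\left]x,y\right[$ and a number $s>0$, let $\tau_U^s$ be the homeomorphism of $S^1$ given by
$$
z\mapsto\max\{z,\E^sz\}
$$
in a coordinate where $x=0$ and $y=\infty$. It is the identity outside $U$, and pushes the points of $U$ toward $y$ by a hyperbolic translation of length $s$.

The \emph{elementary left earthquake} of amplitude $s$ along the geodesic $xy$ replaces a homeomorphism $f$ by $\tau^s_{f(U)}\circ f$. The result is considered up to postcomposition by $\HHH$, and is then unchanged if $U$ is replaced by the other arc $\left]y,x\right[$. Two elementary earthquakes along distinct geodesics that do not cross commute, as one sees by choosing disjoint arcs for them.

A \emph{finite lamination} $\delta$ consists of finitely many leaves $g_i$ that do not cross, with weights $s_i>0$. As a measure, it gives mass $s_i$ to each orientation of $g_i$. In particular, the mass of a box is the total weight of the leaves lying in it. The map $E^\delta f$ is obtained from $f$ by performing the corresponding elementary earthquakes, in any order. General earthquakes are limits of these \cite{Th1, EpM, Sa2}; see also \cite[Lemma~3.2]{Sa3}. We use this construction, which is the definition adopted in \cite[\S5.2]{BS}, in the following form.

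\begin{itemize}
\item[(E)] For $\alpha\in\ML(X_0)$ and $[f]\in\T(X_0)$, the point $E^\alpha[f]\in\T(X_0)$ is represented by a map $E^\alpha f$ that is the pointwise limit of the normalized maps $\widehat{E^{\delta_k}f}$, for a sequence of finite laminations $\delta_k$ converging to $\alpha$ weak*.
\end{itemize}

We will need a concrete description of $E^\delta\id$. Choose a component $A$ of $\D-\bigcup_i g_i$, called the \emph{base}, and let $U_i$ be the open arc cut off by $g_i$ on the side opposite to $A$. Any two of these arcs are nested or disjoint. Then $E^\delta\id$ is represented by the composition $h$ of the maps $\tau_{U_i}^{s_i}$, \emph{in any order where each arc acts before the larger arcs containing it}. Indeed, with such an order, the endpoints of $U_i$ have not yet moved when its turn comes. This representative satisfies:
\begin{itemize}
\item[($*$)] if two distinct points $x$, $y$ belong to none of the arcs $U_i$, then $h$ fixes $x$ and $y$, and $h(z)\in[z,y]$ for every $z\in[x,y]$.
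\end{itemize}
Indeed, each $U_i$ is either contained in $\left]x,y\right[$ or disjoint from it, so that each factor of $h$ has this property.

\subsection{Two properties of a single leaf}

\begin{lem}
\label{lem:Lipschitz}
For every arc $U$ and every box $B$, we have $L(\tau_U^s(B))\leq L(B)+s$.
\end{lem}

\begin{proof}
In the coordinate above, $\tau=\tau_U^s$ is a convex function. Its slope $m(p,q)=\frac{\tau(p)-\tau(q)}{p-q}$ is therefore nondecreasing in each variable, and takes its values in $[1,\E^s]$. Write $B=[a,b]\times[c,d]$. By continuity, we can assume that no corner is $\infty$. After exchanging the two arcs if necessary, $[a,b]$ avoids $\infty$ and $a<b$. Then (\ref{eqn:CrossRatio}) gives
$$
L(\tau(B))-L(B)=\log\frac{m(a,c)}{m(b,c)}+\log\frac{m(b,d)}{m(a,d)}\leq0+s.\qedhere
$$
\end{proof}

\begin{lem}
\label{lem:Contraction}
Let $U=\left]x,y\right[$, and use a coordinate in which $-\infty<y<x\leq+\infty$. Then $\tau_U^s$ sends the half-line $\left]-\infty,y\right]$ into itself, with derivative at most $\E^{-s}$ there.
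\end{lem}

\begin{proof}
Translate the coordinate so that $y=0$. For $z\leq0$,
$$
\tau_U^s(z)=\frac{\E^{-s}z}{1-(1-\E^{-s})z/x},
$$
where $z/x=0$ if $x=\infty$. The denominator is at least $1$, and the derivative is $\E^{-s}$ divided by the square of this denominator.
\end{proof}

\subsection{The inequalities on nested boxes}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:Inequalities}}]
In the first two steps, we prove the inequalities when $\alpha$ is replaced by a finite lamination $\delta$. Transporting $\delta$ and the eight points by $f$, we can then assume that $f=\id$.

\medskip
\noindent\textsc{Step 1.} \emph{Inequality {\upshape(\ref{eqn:Upper})} for a finite lamination.}
\medskip

Perform last the elementary earthquakes along the leaves that lie in $Q$. By Lemma~\ref{lem:Lipschitz}, together they raise the Liouville mass of $P$ by at most $\delta(Q)$. We can therefore discard these leaves, and it suffices to prove that $L_{E^\delta\id}(P)\leq L(R)$ when no leaf lies in $Q$.

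Among the geodesics $xy$ with $x\in[b',c']$ and $y\in[d',a']$, choose one that crosses as few leaves as possible. We claim that it crosses none. Indeed, a leaf $g$ crossing $xy$ has an endpoint in one of these two arcs, since it would otherwise lie in $Q$. Suppose for instance that it has an endpoint $z\in[b',c']$. Every leaf crossing $zy$ lies between $g$ and $y$, and so also crosses $xy$. As $g$ does not cross $zy$, this contradicts minimality.

Take as base a component whose closure contains the geodesic $xy$, and let $h$ be the associated representative of $E^\delta\id$. Applying ($*$) to the arcs $[y,x]$ and $[x,y]$ gives
$$
h([a,b])\subset[a,x]\subset[a,c']\quad\text{and}\quad h([c,d])\subset[c,y]\subset[c,a'].
$$
Thus $h(P)\subset R$, as required.

\medskip
\noindent\textsc{Step 2.} \emph{Inequality {\upshape(\ref{eqn:Lower})} for a finite lamination.}
\medskip

There is nothing to prove if $\delta(P)=0$. Use a coordinate in which $b=\infty$. Since they do not cross, the leaves lying in $P$ can be listed as $x_1y_1$, \dots, $x_ny_n$, with weights $s_1$, \dots, $s_n$, in such a way that
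$$
b'<c'<c\leq y_n\leq\dots\leq y_1\leq d<d'<a'<a\leq x_1\leq\dots\leq x_n\leq+\infty.
$$
Take as base the component adjacent to $x_1y_1$ on the side of the arc $[y_1,x_1]$. The arcs of these leaves are then $U_i=\left]x_i,y_i\right[$. They satisfy $U_1\supset\dots\supset U_n$, and $U_1$ is maximal among the arcs of all the leaves of $\delta$.

No other leaf has an arc containing $U_n$, because such a leaf would lie between $x_1y_1$ and $x_ny_n$, and hence in $P$. We can therefore let all the other leaves act first, and write
$$
h=\tau_{U_1}^{s_1}\circ\dots\circ\tau_{U_n}^{s_n}\circ h_0.
$$
Property ($*$), applied to $h_0$ and to the arc $[x_n,y_n]$, shows that $h_0([b',c'])\subset[b',y_n]\subset[b',d]$. Now apply Lemma~\ref{lem:Contraction} successively to $U_n$, \dots, $U_1$. This is possible because $y_n\leq\dots\leq y_1$, and it gives
$$
-\infty<h(b')<h(c')\leq d\quad\text{and}\quad h(c')-h(b')\leq\E^{-\delta(P)}(d-b').
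$$
Property ($*$), applied to $h$ and to the arc $[y_1,x_1]$, gives $d'\leq h(d')<h(a')<+\infty$. Hence $h(Q)$ contains the box $[\infty,h(b')]\times[h(c'),h(d')]$. By (\ref{eqn:CrossRatio}),
$$
L(h(Q))\geq\log\frac{h(d')-h(b')}{h(c')-h(b')}\geq\delta(P)+\log\frac{d'-d}{d-b'}\geq\delta(P)-L(S),
$$
where the last inequality holds because $L(S)=\log\frac{d'-b'}{d'-d}$.

\medskip
\noindent\textsc{Step 3.} \emph{The general case.}
\medskip

Apply Steps 1 and 2 to the laminations $\delta_k$ of (E). The Liouville mass of a box is a continuous function of its corners, so that $L_{E^{\delta_k}f}(B)\to L_{E^\alpha f}(B)$ for every box $B$. By (\ref{eqn:Portmanteau}), we obtain (\ref{eqn:Upper}), as well as (\ref{eqn:Lower}) with $\alpha(\Int P)$ in place of $\alpha(P)$. Applying the latter to slightly larger boxes that decrease to $P$ gives (\ref{eqn:Lower}).
\end{proof}

\subsection{The limit of an earthquake path}

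\begin{proof}[Proof of Theorem~{\upshape\ref{thm:Limit}}]
Given sequences $t_n\to+\infty$ and $\phi_n\in\HHH$, set
$$
\mu_n=\tfrac1{t_n}\,\phi_n^*L_{E^{t_n\alpha}f}\quad\text{and}\quad\alpha_n=\phi_n^*\alpha.
$$
By Lemma~\ref{lem:Sequences}, we have to show that $\mu_n-\alpha_n\to0$ weak*.

Consider boxes $P\subset\Int Q$, with $R$ and $S$ as in (\ref{eqn:Boxes}). Because $L_f$ is bounded, there is a constant $C$ that exceeds $L_f(\phi(R))$ and $L_f(\phi(S))$ for all $\phi\in\HHH$. Theorem~\ref{thm:Inequalities}, applied to $t_n\alpha$ and to the boxes $\phi_n(P)$ and $\phi_n(Q)$, gives
\begin{equation}
\label{eqn:Sandwich}
\mu_n(P)\leq\alpha_n(Q)+C/t_n\quad\text{and}\quad\alpha_n(P)\leq\mu_n(Q)+C/t_n.
\end{equation}
Since $\alpha$ is bounded, the $\alpha_n$ are uniformly bounded on each compact set, and so are the $\mu_n$ by (\ref{eqn:Sandwich}). It therefore suffices to show that $\mu=\beta$ whenever $\mu_n\to\mu$ and $\alpha_n\to\beta$ weak* along a subsequence.

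For a box $B$, choose $P$ and $Q$ with $B\subset\Int P$ and $P\subset\Int Q$. Then (\ref{eqn:Portmanteau}) and (\ref{eqn:Sandwich}) give $\mu(B)\leq\beta(Q)$ and $\beta(B)\leq\mu(Q)$. Letting $Q$ decrease to $B$, we conclude that $\mu(B)=\beta(B)$. Two Radon measures on $G$ that agree on all boxes are equal, and this completes the proof.
\end{proof}

\begin{rem}
The constant $C$ can be chosen to depend only on $P$, $Q$ and a bound for $M(f)$. Letting $\alpha$ and $f$ vary with $n$ in the proof above therefore shows that the convergence in Theorem~\ref{thm:Limit} is uniform when $\alpha$ and $[f]$ range over bounded subsets of $\ML(X_0)$ and $\T(X_0)$. Reversing the orientation of the circle gives the same result for right earthquakes.
\end{rem}

\end{document}
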